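\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Hydrodynamic Lyapunov modes of Lennard-Jones fluids:\\ existence and limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrodynamic Lyapunov modes of soft-potential fluids are known from simulations and from random-matrix approximations. Here the deterministic one-dimensional Lennard-Jones fluid is treated without approximation. For almost every trajectory of a periodic cell, at any density and temperature, we prove that Bloch perturbations have at least four Lyapunov exponents which tend to zero with the wave number $k$, along a set of $k$ of density one. In the same limit the Lyapunov vectors with $\lambda\approx0$ carry the whole structure factor at $k$. We then show that the dispersion relation of the modes is not universal. At low density $\rho$ the sum of the positive exponents per particle is at most $C\rho^2\ln(1/\rho)$, uniformly in the particle number $N$. No density-independent law $\lambda\sim k^\gamma$ with $\gamma<2$ can therefore describe a fixed fraction of the modes. Finally, for a potential arbitrarily close to the truncated Lennard-Jones one, we find orbits whose spectrum can be calculated exactly and whose $N-2$ positive exponents all converge to the same nonzero value as $N\to\infty$. Symmetries and conservation laws alone thus do not force small exponents in a large ring.
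\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics describes a fluid by a few slowly varying fields, while the motion of its particles is unstable on microscopic time scales. Since the work of Krylov \cite{krylov} it has been hoped that the first fact can be understood from the second. Lyapunov exponents (LEs) and Lyapunov vectors (LVs) quantify the instability, and it is natural to ask whether they also contain a trace of the slow fields.

Such a trace was discovered in simulations of hard disks, where the LVs with the smallest positive LEs are long waves \cite{posch,efpz}. They are called hydrodynamic Lyapunov modes. Yang and Radons \cite{yr} detected them in a one-dimensional Lennard-Jones fluid by a Fourier analysis of the LVs. They fitted the dispersion relation by $\lambda\sim k^{1.2}$, without excluding a linear law, and found that it appears to be independent of density and temperature. Later simulations showed the modes in soft disks \cite{forster} and in lattices, where $\lambda\sim k$ was reported for Hamiltonian and $\lambda\sim k^2$ for dissipative systems \cite{yr06}. The modes are usually explained as Goldstone modes of the continuous symmetries. For hard particles this was worked out by kinetic theory \cite{mcnamara,dewijn}. The closest analytical work for a soft interaction is that of Eckmann and Gat \cite{eg}, who replace the tangent dynamics by independent random matrices with couplings of one sign. The true Lennard-Jones couplings are neither independent nor of one sign, and we know of no proof for them.

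In this paper we prove that the modes exist in the Lennard-Jones fluid with its exact tangent dynamics (Theorem~\ref{t:exist}). The setting is the infinite periodic system represented by a simulation cell, in which arbitrarily long waves are available. No assumption of ergodicity or hyperbolicity is needed.

We then examine the two kinds of universality that have been attributed to the modes. Theorem~\ref{t:dilute}, which holds uniformly in the particle number, shows that the data collapse of Ref.~\cite{yr} cannot persist at low density. Theorem~\ref{t:gap} gives a translation-invariant Hamiltonian system and orbits of arbitrarily many particles with no small exponent besides the four trivial ones. It also shows that the convergence in Theorem~\ref{t:exist} cannot be made uniform over all orbits of all finite-range potentials.

\section{Model}

We consider $N\ge2$ particles of unit mass on a ring of length $L$, with density $\rho=N/L$ and Hamiltonian
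\begin{equation}
H=\sum_j v_j^2/2+\sum_{j<l}V(|x_l-x_j|).
\end{equation}
The potential equals $4(r^{-12}-r^{-6})$ plus a constant for $r\le r_1$, where $r_1>r_0=2^{1/6}$, and it vanishes for $r\ge r_c$. We assume that $V$ is $C^2$, that $V'>0$ on $(r_0,r_c)$, and that $V'(r)\ge c(r_c-r)^m$ near $r_c$ for some $c,m>0$. This is a truncation with smoothed force, which according to Ref.~\cite{yr} behaves qualitatively like the sharp one. The depth of the well is $\epsilon_0=-V(r_0)$ and the temperature is $T$. The state of the ring is denoted by $z$ and its time evolution by $z_t$.

Periodic boundary conditions describe an infinite system with $x_{j+N}=x_j+L$. Its perturbations decompose into Bloch waves
\begin{equation}
\delta x_j=e^{ikx_j}u_j,\qquad \delta v_j=e^{ikx_j}w_j,
\end{equation}
where $u_j$ and $w_j$ have period $N$ in $j$. The linearized equations are
\begin{equation}\label{e:bloch}
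\dot u_j=w_j-ikv_ju_j,\qquad
\dot w_j=-ikv_jw_j-\sum_{l\ne j}V''(|x_l-x_j|)\bigl(u_j-e^{ik(x_l-x_j)}u_l\bigr),
\end{equation}
with $l$ running over all integers. Let $A_k(z)$ be the $2N\times2N$ matrix of this system and $M_k(t,z)$ its propagator. Both are entire functions of $k$. The usual tangent dynamics of the ring is the case $k=0$. For real $k$ one has $M_k^\dagger JM_k=J$, where $J(u,w)=(w,-u)$.

Let $\mu$ be an ergodic invariant probability measure with averages $\langle\cdot\rangle$. We require that
\begin{equation}\label{e:int}
\Bigl\langle\sum_{j=1}^N\Bigl(|v_j|+\sum_{l\ne j}|V''(|x_l-x_j|)|\Bigr)\Bigr\rangle<\infty ,
\end{equation}
and that $\mu$ is not concentrated on rigid motions, in which all particles have the same constant velocity. Almost every ergodic component of the canonical measure has these properties, at any $\rho$ and $T$. By Eq.~(\ref{e:int}), $\|A_k\|$ is bounded by an integrable function of $z$, locally uniformly in complex $k$.

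We use the following consequences of the subadditive and multiplicative ergodic theorems \cite{oseledets,ruelle79}. For each $k$ there are exponents $\lambda^{(1)}(k)\ge\dots\ge\lambda^{(2N)}(k)$, and $\mathbb C^{2N}$ splits into the corresponding invariant Oseledets subspaces. The partial sums are
\begin{equation}\label{e:gamma}
\Gamma_j(k)\equiv\sum_{\alpha=1}^j\lambda^{(\alpha)}(k)=\lim_{t\to\infty}\frac1t\bigl\langle\ln\|\wedge^jM_k(t)\|\bigr\rangle ,
\end{equation}
and the limit also holds almost surely without the average. For real $k$ the exponents come in pairs $\pm\lambda$.

As in Ref.~\cite{yr}, LVs are the orthonormal vectors produced by the Gram-Schmidt procedure from a generic initial frame. If $\lambda^{(j)}>\lambda^{(j+1)}$, the span of the first $j$ of them approaches the sum of the Oseledets subspaces of the $j$ largest exponents \cite{ershov}.

\section{Analytical Results}

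\subsection{Existence of the modes}

The quantity measured in Ref.~\cite{yr} is the Fourier component of the coordinate part of an LV,
\begin{equation}
\tilde u_k^{(\alpha)}(t)=\sum_{j=1}^N\delta x_j^{(\alpha)}e^{-ikx_j}=\sum_{j=1}^Nu_j^{(\alpha)} .
\end{equation}
The time average of $|\tilde u_k^{(\alpha)}|^2$ is the structure factor of that LV. Since the LVs form an orthonormal basis, $\sum_\alpha|\tilde u_k^{(\alpha)}|^2=N$. For real $k$, let $W_\varepsilon(k)$ be the fraction of this total that belongs, in the time average, to the LVs with $|\lambda^{(\alpha)}(k)|\le\varepsilon$.

A set $G\subset\mathbb R$ is said to have density one at zero if $|G\cap[-K,K]|/2K\to1$ as $K\to0$.

\begin{theorem}\label{t:exist}
There is a set $G$ of density one at zero such that the following holds as $k\to0$ in $G$.

(a) $\lambda^{(\alpha)}(k)\to\lambda^{(\alpha)}(0)$ for every $\alpha$. In particular, the four exponents with $N-1\le\alpha\le N+2$ tend to zero.

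(b) $W_\varepsilon(k)\to1$ for every $\varepsilon>0$.
\end{theorem}

By part (a), every interval $[-\varepsilon,\varepsilon]$ contains exponents for a set of wave numbers of positive measure. The spectrum of the infinite periodic system therefore has no gap at zero. To interpret part (b), suppose that the cell has exactly four zero exponents. Then four LVs share the full weight $N$ as $k\to0$, whereas a vector with random entries has a weight of order one. Apart from Eq.~(\ref{e:int}), the proof uses only that $V$ is $C^2$ and of finite range.

\subsubsection{Lyapunov exponents at small wave numbers}

LEs are in general discontinuous functions of the linearized dynamics \cite{bochi}, so part (a) does not follow from $A_k\to A_0$. We use instead that the $\Gamma_j$ are subharmonic in a complex parameter, an idea due to Herman \cite{herman} and to Craig and Simon \cite{craig}. The following fact from potential theory is standard.

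\begin{lemma}\label{l:mean}
If $\Gamma$ is subharmonic near $0\in\mathbb C$ and $\Gamma(0)$ is finite, then
$(2K)^{-1}\int_{-K}^K|\Gamma(k)-\Gamma(0)|\,dk\to0$ as $K\to0$.
\end{lemma}

\noindent{\it Proof.} Fix $\eta>0$. By upper semicontinuity, for small $K$ the function $q(x)=\Gamma(0)+\eta-\Gamma(2Kx)$ is nonnegative and superharmonic on the unit disk. Its Riesz decomposition \cite{ransford} is $q=q_0+\int\mathcal G(\cdot,\zeta)\,d\nu(\zeta)$. Here $q_0\ge0$ is harmonic, $\nu$ is a positive measure, and $\mathcal G$ is the Green function of the disk.

Harnack's inequality gives $q_0(x)\le3q_0(0)$ for $|x|\le1/2$. Moreover,
\[
\int_{-1/2}^{1/2}\mathcal G(x,\zeta)\,dx\le C\,\mathcal G(0,\zeta)
\]
with an absolute constant. For $|\zeta|\ge3/4$ this is again Harnack's inequality. For $|\zeta|<3/4$ the left side is bounded, since the logarithm is integrable, while $\mathcal G(0,\zeta)\ge\ln(4/3)$. The mean of $q$ over $[-1/2,1/2]$ is thus at most $Cq(0)=C\eta$, and $\eta$ is arbitrary. \hfill$\square$

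\medskip
\noindent{\it Proof of Theorem~\ref{t:exist}(a).} The logarithm of the norm of a holomorphic matrix function is subharmonic. Hence $t^{-1}\langle\ln\|\wedge^jM_k(t)\|\rangle$ is a continuous subharmonic function of $k$. By submultiplicativity and invariance of $\mu$, it decreases along $t=2^n$. Its limit $\Gamma_j(k)$ is at least $-j\langle\|A_k\|\rangle$, so it is finite and subharmonic.

By Lemma~\ref{l:mean}, the mean of $\sum_j|\Gamma_j(k)-\Gamma_j(0)|$ over $[-K,K]$ tends to zero. Chebyshev's inequality on dyadic intervals then gives a set $G$ of density one along which this sum tends to zero. Taking differences gives the convergence of each exponent.

At $k=0$, consider the uniform translation, the uniform boost and the direction of the flow. They are linearly independent because the motion is not rigid. By Poincar\'e recurrence, every combination of them grows at most linearly along some sequence of times $t\to+\infty$, and along some sequence $t\to-\infty$. They therefore lie in the Oseledets subspace of exponent zero. By pairing, the dimension of this subspace is even, and so it is at least four. \hfill$\square$

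\subsubsection{Weight of long waves in the Lyapunov vectors}

For continuous cocycles over a compact base, convergence of the exponents implies convergence in measure of the Oseledets subspaces \cite{backes}. Our generator is unbounded, so we give a direct argument for what is needed.

\medskip
\noindent{\it Proof of Theorem~\ref{t:exist}(b).} Let $e_x$ and $e_v$ be the unit vectors of uniform translation and uniform boost, and let $Z$ be their span. Let $F_k(z)$ be the sum of the Oseledets subspaces with exponents above $\varepsilon$. Oseledets subspaces are $J$-orthogonal unless their exponents add up to zero. The sum of those with exponents $\ge-\varepsilon$ is therefore $(JF_k)^\perp$, and $F_k\perp JF_k$. It follows that the LVs with $|\lambda|\le\varepsilon$ asymptotically span $(F_k\oplus JF_k)^\perp$. Writing $P_F$ for the orthogonal projection on $F$, we get
\begin{equation}\label{e:W}
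1-W_\varepsilon(k)=\bigl\langle|P_{F_k}e_x|^2+|P_{F_k}e_v|^2\bigr\rangle .
\end{equation}

Take $k_n\to0$ in $G$. By passing to subsequences we may assume that $j=\dim F_{k_n}$ is constant. The case $j=0$ is trivial. Otherwise part (a) gives $\lambda^{(j)}(0)\ge\varepsilon$.

Both $Z$ and $Z^\perp$ are invariant under $M_0$, and the exponents on $Z$ vanish. Hence there is an orthogonal splitting $\wedge^j\mathbb C^{2N}=\wedge^jZ^\perp\oplus R$ into invariant subspaces. Each basis element of $R$ contains a factor from $Z$. The largest exponent on $R$ is thus at most $\Gamma_{j-1}(0)\le\Gamma_j(0)-\varepsilon$.

Let $\omega_n(z)$ be a unit $j$-vector representing $F_{k_n}(z)$, and put $y_n=|P_R\omega_n|$. For a unit vector $e\in Z$, the interior product of $e$ with $\omega_n$ has length $|P_{F_{k_n}}e|$. The interior product with $e$ annihilates $\wedge^jZ^\perp$, so $|P_{F_{k_n}}e|\le y_n$. By Eq.~(\ref{e:W}) it suffices to show that $y_n\to0$ in probability.

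For fixed $t$ define
\[
g_n=\ln|\wedge^jM_{k_n}(t)\,\omega_n|,\qquad g=\ln\|\wedge^jM_0(t)\| .
\]
Since $F_{k_n}$ is invariant, $\langle g_n\rangle=t\Gamma_j(k_n)\to t\Gamma_j(0)$. Dominated convergence gives $\langle(g_n-g)_+\rangle\to0$. Therefore
\[
\limsup_{n\to\infty}\langle|g_n-g|\rangle\le\langle g\rangle-t\Gamma_j(0),
\]
and the right side is $o(t)$ by Eq.~(\ref{e:gamma}).

Given $\eta>0$, we can consequently fix an arbitrarily large $t$ with the following property. For all large $n$, outside a set of measure $\eta$,
\[
g_n\ge t\bigl(\Gamma_j(0)-\varepsilon/3\bigr),\qquad
\bigl\|\wedge^jM_0(t)|_R\bigr\|\le e^{t(\Gamma_j(0)-2\varepsilon/3)} .
\]
For such $z$ the invariance of $F_{k_n}$ yields
\[
y_n(z_t)\le e^{-\varepsilon t/3}+e^{-t(\Gamma_j(0)-\varepsilon/3)}\bigl\|\wedge^jM_{k_n}(t)-\wedge^jM_0(t)\bigr\| .
\]
The last term tends to zero almost surely as $n\to\infty$, and $z_t$ has the same distribution as $z$. Hence $y_n\to0$ in probability. \hfill$\square$

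\subsection{Density dependence of the spectrum}

In this subsection $\langle\cdot\rangle$ is the canonical average, so the exponents may depend on the initial condition. Constants depend only on $V$ and $T$.

\begin{theorem}\label{t:dilute}
There are $\rho_0>0$ and $C$ such that, for all $\rho\le\rho_0$, all $N$ and all real $k$,
\begin{equation}\label{e:dilute}
\frac1N\Bigl\langle\sum_{\alpha=1}^N\lambda^{(\alpha)}(k)\Bigr\rangle\le C\rho^2\ln(1/\rho).
\end{equation}
\end{theorem}

For hard spheres in two or more dimensions, kinetic theory gives the order $\rho\ln(1/\rho)$, with one logarithm per collision \cite{krylov,vb}. On a line the two-body problem is integrable and only exchanges the velocities. The proof uses coordinates in which binary collisions contribute almost nothing, so that the logarithm arises only when three particles meet.

\subsubsection{Coordinates adapted to isolated pairs}

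For a matrix $B$ with singular values $\sigma_i$, put
\[
\ell(B)=\sum_i\ln^+\sigma_i=\max_{j\ge0}\ln\|\wedge^jB\| .
\]
This function is subadditive under products, additive under direct sums, and zero on unitary matrices. For symplectic $B$ one has $\ell(B^{-1})=\ell(B)$. If $\dot M=AM$ and $M(0)=1$, then $\ell(M(t))\le\int_0^t\|A\|_1\,ds$, where $\|\cdot\|_1$ is the trace norm. Finally, $\Gamma_N=\lim\ell(M_k(t))/t$.

A cluster is a maximal run of consecutive particles whose gaps are below $r_c$. For $\rho\le1/(4r_c)$ no cluster goes around the ring, and the tangent dynamics is block diagonal over the clusters. We use the variables $(\delta x_j,\delta v_j)$ of one periodic copy of each cluster. Passing to another copy, or to $(u_j,w_j)$, only introduces phase factors. The wave number thus plays no further role.

Put $\Theta=\rho^{-2}$. We define a symplectic change of variables $B(z)$ cluster by cluster.

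(i) For a single particle we use $(\delta x/\sqrt\Theta,\sqrt\Theta\,\delta v)$. The generator of the tangent dynamics then has trace norm $1/\Theta$.

(ii) For a cluster of $n\ge3$ particles we keep the variables. The trace norm is at most $n+2\sum|V''|$, with the sum taken over the pairs in the cluster.

(iii) For a pair we first pass to the sums and differences of the perturbations, divided by $\sqrt2$. The sums are treated as in (i). The differences $\zeta=(\zeta_1,\zeta_2)$ obey $\dot\zeta=A\zeta$ with $A\zeta=(\zeta_2,-2V''(r)\zeta_1)$, where $r$ is the gap. Define
\[
p=\dot r,\qquad f=-2V'(r),\qquad E=p^2/2+2V(r),\qquad D=p^2+f^2 .
\]
Expand $\zeta=a\phi+b\psi$ in the basis $\phi=(p,f)$, $\psi=(-f,p)/D$. The vector $\phi$ is itself a solution, and $b$ is the conserved linearized energy. Differentiation gives
\begin{equation}\label{e:shear}
\dot b=0,\qquad \dot a=\frac{\phi\cdot(A+A^{\mathsf T})\psi}{D}\,b,\qquad |\dot a|\le\frac{1+2|V''|}{D}\,|b| .
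\end{equation}
The new variables are $(\sqrt{\chi/\Theta}\,a,\sqrt{\Theta/\chi}\,b)$, with the constant of motion
\begin{equation}
\chi=\begin{cases}2E,&E>0,\\ |E|^{2m}(E+2\epsilon_0),&-2\epsilon_0<E<0 .\end{cases}
\end{equation}
The remaining values of $E$ have probability zero.

We claim that $\chi\le CD$. For $E>0$ this follows from $V_+\le CV'^2$, where $V_+=\max(V,0)$. For $E<0$ one has $|E|\le2|V|$ and $E+2\epsilon_0=p^2/2+2(V+\epsilon_0)$. It then suffices that $|V|^{2m}(V+\epsilon_0)\le CV'^2$ wherever $V<0$. This holds near $r_0$ because the minimum is nondegenerate, near $r_c$ by assumption, and elsewhere because $V'\neq0$.

By Eq.~(\ref{e:shear}), the generator for a pair therefore has trace norm at most $C(1+|V''|)/\Theta$. The change of variables for $\zeta$ has determinant one and orthogonal rows, and its $\ell$ equals $\frac12|\ln(\Theta D/\chi)|$.

The matrix $B(z_t)$ jumps when a gap crosses $r_c$. Suppose first that the crossing joins two single particles or separates a pair. Then $f=0$ and $D=\chi=p^2$, so the new variables are $\pm(\zeta_1/\sqrt\Theta,\sqrt\Theta\,\zeta_2)$. The jump is orthogonal and its $\ell$ is zero.

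In every other crossing the joined cluster has $n\ge3$ particles, and $B$ is the identity on it. The $\ell$ of the jump is then at most
\begin{equation}\label{e:cost}
Q=2\ln\Theta+\tfrac12\sum|\ln(D/\chi)| ,
\end{equation}
where the sum runs over those of the two separated parts that are pairs.

We now bound $\ell(M_k(t))$ by subadditivity, divide by $t$ and let $t\to\infty$. The terms $\ell(B(z_0))/t$ and $\ell(B(z_t))/t$ tend to zero in probability. In a stationary flow, the rate of crossings is the flux through the surface on which a gap $r_j$ equals $r_c$. With $\tilde A$ the generator in the new variables, we obtain
\begin{equation}\label{e:balance}
\langle\Gamma_N\rangle\le\langle\|\tilde A\|_1\rangle+\sum_{j=1}^N\bigl\langle\delta(r_j-r_c)\,|\dot r_j|\,Q\,\mathbf 1_{n\ge3}\bigr\rangle .
\end{equation}

\subsubsection{Equilibrium averages}

Let $\mathcal Z_n$ be the configuration integral of $n$ labelled particles on the ring. Inserting one more particle out of range of the others gives
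\[
\mathcal Z_{n+1}\ge(L-2nr_c)\mathcal Z_n\ge L\mathcal Z_n/2\qquad(n<N).
\]
Consider a cluster with ordered positions $X=(x_1,\dots,x_n)$ and internal potential energy $\Phi(X)$. It does not interact with the other particles. The mean density of such clusters is therefore at most
\begin{equation}\label{e:cluster}
N^ne^{-\Phi(X)/T}\,\frac{\mathcal Z_{N-n}}{\mathcal Z_N}\le(2\rho)^ne^{-\Phi(X)/T}\le(C\rho)^n\prod_{\rm pairs}e^{-V_+/2T}.
\end{equation}
In the last step we used that $V-V_+/2$ is stable, i.e., that its energy for $n$ particles is at least $-Cn$. This holds for every finite-range potential that is bounded below and has an $r^{-12}$ core \cite{ruelle69}.

The function $|V''|e^{-V_+/2T}$ is bounded. The first position of a cluster ranges over a length $N/\rho$, and each of its $n-1$ gaps over a length $r_c$. Summing the contributions (i)--(iii), we find for small $\rho$
\begin{equation}\label{e:smooth}
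\langle\|\tilde A\|_1\rangle\le CN/\Theta+N\sum_{n\ge3}(C\rho)^{n-1}\le CN\rho^2 .
\end{equation}

For the jumps, the bound $\chi\le CD$ and the definition of $\chi$ give
\[
|\ln(D/\chi)|\le C\Bigl[1+\ln(1+p^2+V'^2)+\ln^+\frac1{|E|}+\ln^+\frac1{E+2\epsilon_0}\Bigr].
\]
At fixed positions $p$ is Gaussian. The probability that $p^2/2$ lies within $x$ of any given number is at most $C\sqrt x$. The last two terms thus have mean squares that are bounded uniformly in the positions.

By the Cauchy-Schwarz inequality, the velocity average of $|\dot r_j|Q$ is at most $C[\ln\Theta+\sum\ln(1+V'^2)]$. The terms containing $V'$ are absorbed by the product in Eq.~(\ref{e:cluster}). A joined cluster has $n-1$ gaps that can be at $r_c$. The last term of Eq.~(\ref{e:balance}) is consequently at most
\[
N\ln\Theta\sum_{n\ge3}n(C\rho)^{n-1}\le CN\rho^2\ln(1/\rho).
\]
Together with Eq.~(\ref{e:smooth}), this proves Theorem~\ref{t:dilute}. \hfill$\square$

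\subsubsection{Consequences for the dispersion relation}

Consider the ordinary spectrum of a large ring. Suppose that each allowed wave number $k_n=2\pi n/L$ up to $\kappa\rho$ has its own mode, with mean exponent at least $a_0k_n^\gamma$. The parameter $\kappa$ measures the fraction of the spectrum that the law describes. Summing over these modes and letting $N\to\infty$ in Eq.~(\ref{e:dilute}), we get
\begin{equation}\label{e:nonuniv}
a_0\,\kappa^{1+\gamma}\le2\pi(1+\gamma)\,C\rho^{2-\gamma}\ln(1/\rho).
\end{equation}
For $\gamma<2$ the right side vanishes as $\rho\to0$. Either the prefactor of the law or the fraction of modes that obey it must then go to zero. This applies to both $\gamma=1.2$ and $\gamma=1$.

A linear law valid for a fixed fraction of the modes has a slope of at most $O(\rho\ln(1/\rho))$. For dilute hard disks, by contrast, kinetic theory predicts a slope that is independent of the density \cite{dewijn}.

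Equation~(\ref{e:dilute}) also bears on the separation of time scales seen in Ref.~\cite{yr}. The mean fraction of exponents that exceed $\rho$, which is the order of the binary collision rate, is at most $C\rho\ln(1/\rho)$.

\subsection{Orbits without hydrodynamic modes}

Theorem~\ref{t:exist} lets $k\to0$ on a fixed orbit. The Goldstone argument is usually taken to imply more, namely that a large ring always has small nontrivial exponents. We now show that this is false.

\begin{theorem}\label{t:gap}
Let $0<\eta<r_c$ and let $d$ be a positive integer. There are a smooth function $\varphi$, supported in $(r_c,r_c+\eta)$ and with $\|\varphi\|_{C^d}<\eta$, and constants $\rho_*,\Lambda>0$ with the following property. For every even $N\ge4$, the ring with pair potential $V+\varphi$ and density $\rho_*$ has a periodic orbit on which
\begin{equation}
\lambda^{(\alpha)}=\frac\Lambda2+O\Bigl(\frac{\ln N}N\Bigr)\quad(1\le\alpha\le N-2),\qquad\lambda^{(N-1)}=\lambda^{(N)}=0 .
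\end{equation}
The velocities and the second derivatives of the potential along these orbits are bounded uniformly in $N$.
\end{theorem}

\subsubsection{Construction of the orbits}

Choose a smooth function $Y$ on a short interval $[-y_0,y_0]$ with the following properties. Near $y=0$ it is affine, with $Y'=-f<0$ for a constant $f$. Near two interior points $y_-<0<y_+$ it equals $-\Lambda^2(y-y_\pm)^2/2$. On $(y_-,y_+)$ it is negative.

Write $Y=Y_A+Y_B$, where $Y_A=0$ for $y\le0$ and $Y_A=Y-Y(0)+fy$ for $y\ge0$. Then $Y_A''=0$ for $y\le0$ and $Y_B''=0$ for $y\ge0$. Take two disjoint intervals $[d_A-y_0,d_A+y_0]$ and $[d_B-y_0,d_B+y_0]$ inside $(r_c,r_c+\eta)$. Let $\varphi$ be a smooth function supported in $(r_c,r_c+\eta)$ with
\begin{equation}
\varphi(d_A+y)=Y_A(y)/2,\qquad\varphi(d_B-y)=Y_B(y)/2\qquad(|y|\le y_0).
\end{equation}
Multiplying $Y$ and $\varphi$ by a small constant makes $\|\varphi\|_{C^d}<\eta$.

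Now put
\[
x_{2j}=j(d_A+d_B)-y/2,\qquad x_{2j+1}=j(d_A+d_B)+d_A+y/2 .
\]
The gaps alternate between $d_A+y$ and $d_B-y$, and $\rho_*=2/(d_A+d_B)$. Only nearest neighbors interact. Newton's equations reduce to $\ddot y=-Y'(y)$.

For small $\delta>0$, take the periodic solution with $\dot y^2/2+Y=-\delta$ whose turning points are near $y_\pm$. It passes $y=0$ with speed $v$. It spends a time $t_A(v)$ in $y>0$ and a time $t_B(v)$ in $y<0$, so that its period is $\tau=t_A+t_B$.

\subsubsection{Exact dispersion relation}

Consider perturbations with $\delta x_{j+2}=e^{i\theta}\delta x_j$, and put $s=\sin^2(\theta/2)$ and $c=1-s$. Primes on $t_A$ and $t_B$ denote $d/dv$.

\begin{lemma}\label{l:exact}
The four Floquet multipliers $\xi$ at $\theta$ are the roots of
\begin{equation}\label{e:exact}
\xi+\xi^{-1}=2+\nu_As\qquad\text{and}\qquad\xi+\xi^{-1}=2+\nu_Bs ,
\end{equation}
where $\nu_A=(ft_A'+2)(ft_B/v-2)$ and $\nu_B=(ft_B'-2)(ft_A/v+2)$.
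\end{lemma}

\noindent{\it Proof.} The Hessian acting on $(\delta x_0,\delta x_1)$ is $Y_A''P_A+Y_B''P_B$. Here $P_A$ and $P_B$ are the orthogonal projections on $(1,-1)$ and $(1,-e^{i\theta})$, and $\tr P_AP_B=c$. We choose a basis in which $P_A=\mathrm{diag}(1,0)$ and $P_B$ is real, with diagonal $(c,s)$.

At any time at most one of the two terms of the Hessian is nonzero. The monodromy matrix is therefore $M=M_BM_A$, with
\[
M_X=P_X\otimes S_X+(1-P_X)\otimes U_X,\qquad U_X=\begin{pmatrix}1&t_X\\0&1\end{pmatrix}\qquad(X=A,B).
\]
Here $S_X$ is the propagator of $\delta\ddot y=-Y''\delta y$ over the corresponding part of the period.

The flow vectors $\phi_\pm=(\pm v,f)$ satisfy $S_A\phi_+=\phi_-$ and $S_B\phi_-=\phi_+$. Varying the initial speed at $y=0$ gives $S_Ae_2=-e_2-t_A'\phi_-$, where $e_1,e_2$ is the standard basis of $\mathbb R^2$. These relations determine
\[
S_A=\begin{pmatrix}-1-ft_A'&vt_A'\\ f(2+ft_A')/v&-1-ft_A'\end{pmatrix}.
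\]
The reflection $y\to-y$ shows that $S_B$ is obtained by replacing $f$ with $-f$ and $t_A'$ with $t_B'$. Hence
\[
\tr U_BS_A=2+\nu_A,\qquad\tr S_BU_A=2+\nu_B .
\]
Also $\tr U_BU_A=2$, and $\tr S_BS_A=2$ because $S_BS_A$ fixes $\phi_+$. It follows that
\begin{equation}\label{e:trace}
\tr M=4+s(\nu_A+\nu_B).
\end{equation}

Next, $\det(M-1)=\det(M_A-M_B^{-1})$, and
\[
M_A-M_B^{-1}=\mathrm{diag}(K_1,K_2)-P_B\otimes K_0 ,
\]
where $K_1=S_A-U_B^{-1}$, $K_2=U_A-U_B^{-1}$ and $K_0=S_B^{-1}-U_B^{-1}$. For invertible $2\times2$ matrices $K_1$ and $K_2$, the determinant of such an expression is
\[
\det K_1\,\det K_2\,\det\bigl[c(K_1-K_0)K_1^{-1}+s(K_2-K_0)K_2^{-1}\bigr].
\]
Expanding this gives
\begin{equation}\label{e:det}
c^2\det(K_1-K_0)\det K_2+s^2\det K_1\det(K_2-K_0)+cs\,\tr\bigl[K_1\adj(K_1-K_0)\,(K_2-K_0)\adj K_2\bigr],
\end{equation}
which remains valid for singular matrices by continuity.

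In our case $K_2=\tau e_1e_2^{\mathsf T}$. The first term of Eq.~(\ref{e:det}) thus vanishes, and the trace in the third equals
\[
-\tau\,e_2^{\mathsf T}K_1\adj(K_1-K_0)\,(K_2-K_0)e_1 .
\]
The matrix $K_1-K_0=S_A-S_B^{-1}$ annihilates $\phi_+$, so the columns of its adjugate are multiples of $\phi_+$. But $e_2^{\mathsf T}K_1\phi_+=f-f=0$, and the third term vanishes too.

For matrices of determinant one, $\det(S-U^{-1})=2-\tr US$. Hence $\det K_1=-\nu_A$ and $\det(K_2-K_0)=-\nu_B$, and
\begin{equation}\label{e:det2}
\det(M-1)=s^2\nu_A\nu_B .
\end{equation}

Since $M$ is real and symplectic, its eigenvalues form two pairs $\xi,\xi^{-1}$. By Eqs.~(\ref{e:trace}) and (\ref{e:det2}), the two values of $\xi+\xi^{-1}-2$ have sum $s(\nu_A+\nu_B)$ and product $s^2\nu_A\nu_B$. \hfill$\square$

\subsubsection{Opening of the gap}

\noindent{\it Proof of Theorem~\ref{t:gap}.} The time spent within a fixed small distance $y_1$ of a maximum of $Y$ is $(2/\Lambda)\arccosh(\Lambda y_1/\sqrt{2\delta})$. The remaining parts of $t_A$ and $t_B$ are smooth at $\delta=0$. Since $dv/d\delta=-1/v$, we have for $X=A,B$ and $\delta\to0$
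\[
t_X=\frac{\ln(1/\delta)}\Lambda+O(1),\qquad t_X'=\frac v{\Lambda\delta}+O(1),\qquad
\nu_X=(1+o(1))\,\frac{f^2\ln(1/\delta)}{\Lambda^2\delta}.
\]

A ring of $N$ particles admits $\theta=4\pi n/N$ with $0\le n<N/2$. For $n=0$, Eq.~(\ref{e:exact}) gives four zero exponents. Every other $n$ has $16/N^2\le s\le1$ and gives the two positive exponents
\begin{equation}\label{e:lam}
\lambda_X=\tau^{-1}\arccosh(1+\nu_Xs/2).
\end{equation}
Take $\delta=\delta_0e^{-N}$ with a small fixed $\delta_0$. Then $\tau=2N/\Lambda+O(1)$ and $\arccosh(1+\nu_Xs/2)=N+O(\ln N)$, uniformly in $n\ne0$. This gives the stated exponents. The bounds on velocities and second derivatives hold because all these orbits stay in $[y_-,y_+]$ with energy below zero. \hfill$\square$

\medskip
For fixed $\delta$ and $\theta\to0$, Eq.~(\ref{e:lam}) gives the linear law $\lambda_X\simeq\sqrt{\nu_X}\,|\theta|/2\tau$, in agreement with Theorem~\ref{t:exist}. For fixed $\theta\not\equiv0$ and $\delta\to0$ it gives $\lambda_X\to\Lambda/2$. Thus no bound on the dispersion relation that vanishes with $k$ can hold for all orbits of this potential, even at fixed density and bounded energy.

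\section{Conclusion and Discussion}

We have proved that the two signatures of hydrodynamic Lyapunov modes reported in Ref.~\cite{yr} are properties of the exact Lennard-Jones dynamics in a periodically continued cell. The exponents vanish with the wave number, and the long-wave part of the structure factor belongs to the LVs with $\lambda\approx0$. The result holds for every cell size, density and temperature.

The dispersion relation, on the other hand, depends on the state of the fluid. In one dimension only encounters of three or more particles make an appreciable contribution to the instability, and Eq.~(\ref{e:nonuniv}) excludes a density-independent power law for a fixed fraction of the modes. We have not estimated $\rho_0$, and it may lie well below the densities simulated at $T=0.2$. Our result therefore does not contradict the published data. It shows that their collapse cannot continue to the dilute limit.

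In the orbits of Theorem~\ref{t:gap} only half of the bonds are unstable at any moment. The unstable and neutral directions are exchanged in each half period, so that every perturbation with $\theta\not\equiv0$ shares in the growth. Equalizing exponents by exchanging directions is a known device in the perturbation theory of cocycles \cite{bochi,bb}. Eckmann and Gat also noted that a specially chosen sequence of matrices can rotate fast directions into slow ones \cite{eg}. Here the exchange is produced by an autonomous Hamiltonian flow, for all wave numbers at once. These orbits are exceptional, and they probe only the modified tail of the potential. They do show that a derivation of small exponents in large rings must use more than symmetries, conservation laws and bounded couplings.

Several questions remain open. Theorem~\ref{t:exist} takes $k\to0$ at a fixed cell size. It does not treat the limit $N\to\infty$ with $k=2\pi/L$ for typical equilibrium trajectories. It also does not show that the small exponents are nonzero, and it gives no value for $\gamma$. Deciding between $\gamma=1$ and $\gamma\approx1.2$ will require statistical information about the trajectories, which none of the arguments for Theorem~\ref{t:exist} supplies.

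\end{document}
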